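# Sharp-edge statistics of deformed non-Hermitian matrices: general critical spikes and the moment threshold 8/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang found repeated-erfc statistics at regular edge points of a complex Ginibre matrix deformed by a normal matrix with finitely many distinct eigenvalues. We determine the sharp-edge statistics of $A+X$ under three trace conditions on $A$, with no assumption of normality, finite rank, bounded norm or a spectral gap. The limits form an infinite-dimensional family of determinantal processes, which we classify. They are universal for independent complex entries with $q>8/3$ moments, and $8/3$ cannot be lowered. In the setting of Liu and Zhang we also improve the error from $N^{-1/4}$ to the optimal $N^{-1/2}$.

## 1. Results

Throughout, $G$ has independent centred complex Gaussian entries of variance $1/N$. We write $\langle T\rangle=N^{-1}\operatorname{Tr}T$ for a matrix of any size, and $\eta=N^{-1/4}$.

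### 1.1 Previous work

Let $\mathrm{IE}_{-1}(z)=e^{-z^2/2}/\sqrt{2\pi}$ and $\mathrm{IE}_r(z)=\frac1{r!}\int_0^\infty v^r\,\mathrm{IE}_{-1}(v+z)\,dv$. The repeated-erfc kernel is
$$\mathsf K_r(z,w)=\sqrt{2/\pi}\;r!\,e^{(z+\bar w)^2/2}\sqrt{\mathrm{IE}_{r-1}(-z-\bar z)\,\mathrm{IE}_{r-1}(-w-\bar w)}\;\mathrm{IE}_r(z+\bar w).$$
The case $r=0$ is the Ginibre edge kernel. The best results we know at a sharp edge point $z_0$ are these.

* Liu and Zhang [LZ24] obtain $\mathsf K_r$ for $A+G$, with error $O(N^{-1/4})$. Their $A$ is normal, has finitely many distinct eigenvalues, and has $z_0$ as an eigenvalue of fixed multiplicity $r$.
* In [LZ22] they do the same for possibly non-normal $A$ of fixed finite rank, and also describe some interpolating processes. Convergence rates at this transition are also studied in [Wu].
* Campbell, Cipolloni, Erdős and Ji [CCEJ], extending [TV, CES], prove Ginibre edge universality for $A+X$ with general bounded $A$. They assume that the entries of $X$ have all moments and that $\|(A-z_0)^{-1}\|\le C$. The latter condition excludes critical spikes, and so excludes every $\mathsf K_r$ with $r\ge1$.

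### 1.2 Setting

After a shift of $A$, we take the edge point to be $0$. For a square matrix $A$ of size $m\le N$, put
$$H=(A^*A+\eta^2)^{-1},\qquad \tilde H=(AA^*+\eta^2)^{-1},\qquad B=HA^*.$$
Call $A$ **$K$-admissible** if
$$|\langle H\rangle-1|\le KN^{-1/2},\qquad \langle H^2\rangle\le K .$$
Define
$$p_A=\langle HB\rangle,\qquad \delta_A=\frac{1+\|B\|}{\sqrt N},\qquad \Phi_A(x)=e^{-\sqrt N(x-1)}\,\frac{\det(A^*A+x\eta^2)}{\det(A^*A+\eta^2)} .$$
Sharpness of the edge is the third trace condition, $|p_A|\ge1/K$. Since $\|B\|\le 1/(2\eta)$, we always have $\delta_A\le2N^{-1/4}$.

To a function $\Phi$ we associate
$$W_\Phi(t)=\frac1{2\pi i}\int_{1+i\mathbb R}\frac{e^{xt}}{\Phi(x)}\,dx,$$
$$\mathsf K_\Phi(\zeta,\zeta')=\frac1\pi\sqrt{W_\Phi(2\operatorname{Re}\zeta)\,W_\Phi(2\operatorname{Re}\zeta')}\int_0^\infty\Phi(x)\,e^{-x(\zeta+\bar\zeta')}\,dx .$$
We will see that $W_{\Phi_A}\ge0$. Let $R_n$ denote the $n$-point correlation function of the eigenvalues of $A+G$.

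### 1.3 New results

**Theorem 1 (Gaussian entries).** Fix $n,K,L$. Let $A$ be $N\times N$ and $K$-admissible, with $|p_A|\ge1/K$. For large $N$, uniformly in $A$ and in $|\zeta_i|\le L$,
$$\frac1{(N|p_A|^2)^{n}}\,R_n\Big(\frac{-\zeta_1}{p_A\sqrt N},\dots,\frac{-\zeta_n}{p_A\sqrt N}\Big)=\det\big[\mathsf K_{\Phi_A}(\zeta_i,\zeta_j)\big]_{i,j=1}^n+O(\delta_A).$$

**Corollary 2.** Suppose that $A-z_0$ has a kernel of fixed dimension $r$ and that its nonzero singular values are at least $1/K$. Let $S$ be its Moore–Penrose inverse, and put $\bar P_0=\langle SS^*S\rangle$ and $P_1=\langle(SS^*)^2\rangle$. If $|\langle SS^*\rangle-1|\le K/N$ and $|P_0|\ge1/K$, then, locally uniformly,
$$\Big(\frac{P_1}{N|P_0|^2}\Big)^nR_n\Big(\Big(z_0-\frac{\sqrt{P_1}\,\hat z_i}{\bar P_0\sqrt N}\Big)_{i\le n}\Big)=\det[\mathsf K_r(\hat z_i,\hat z_j)]+O(N^{-1/2}).$$

After scaling the variance parameter $\tau$ to $1$, this contains the main theorem of [LZ24] and the complex edge theorem of [LZ22], with a better error. The restriction $R_0\ge n$ of [LZ24] is not needed.

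The rate is optimal already for $A=0$. Indeed, $\pi R_1(z)/N=\Gamma(N,N|z|^2)/\Gamma(N)$ changes by order $N^{-1/2}$ between $z=1$ and $z=1+iN^{-1/2}$, while the limit does not change.

Now let $X=N^{-1/2}(\xi_{ij})$ have independent entries, whose laws may depend on $i,j,N$, with
$$\mathbb E\xi_{ij}=\mathbb E\xi_{ij}^2=0,\qquad \mathbb E|\xi_{ij}|^2=1,\qquad m_q:=\max_{i,j}\mathbb E|\xi_{ij}|^q<\infty. \tag{1}$$
Write $\mathcal N_f(Y)=\sum_kf(\sqrt N\lambda_k(Y))$, where the $\lambda_k(Y)$ are the eigenvalues of $Y$.

**Theorem 3 (universality).** Let $8/3<q\le3$, and let $A$ be $N\times N$ and $K$-admissible. Let $f\in C_c^2(\mathbb C)$ be real, and let $\psi:\mathbb R\to[0,1]$ be $C^3$ with bounded derivatives. Then
$$\big|\mathbb E\psi(\mathcal N_f(A+X))-\mathbb E\psi(\mathcal N_f(A+G))\big|\le C\,m_q\,N^{-c}.$$
Here $c=c(q)>0$, and $C$ depends only on $K,q,\psi$ and on bounds for $\|f\|_{C^2}$ and the support of $f$.

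Let $\mathcal L$ be the following subset of the Laguerre–Pólya class:
$$\Phi(x)=e^{\beta(x-1)-\gamma(x-1)^2/2}\prod_{j\ge1}\big(1+\alpha_j(x-1)\big)e^{-\alpha_j(x-1)},$$
where $\beta\in\mathbb R$, $\gamma\ge1$, $\alpha_j\in[0,1]$ and $\sum\alpha_j^2<\infty$.

**Theorem 4 (all limits).** Let $A=A_N$ be $N\times N$ and $K$-admissible, with $|p_A|\ge1/K$. Let $X$ satisfy (1) with $\sup_Nm_q<\infty$ for some $q>8/3$.

1. Every subsequence has a further subsequence along which $\Phi_A$ converges locally uniformly to some $\Phi\in\mathcal L$.
2. Along such a subsequence, the point process $\{-p_A\sqrt N\lambda_k(A+X)\}$ converges in law to the determinantal process with kernel $\mathsf K_\Phi$.
3. Every $\Phi\in\mathcal L$ arises for some $K$ and some sequence $A_N$.

A singular value of $A$ asymptotic to $\sigma_jN^{-1/4}$ contributes $\alpha_j=1/(1+\sigma_j^2)$. There may be infinitely many such spikes. In particular, the repeated-erfc processes are universal beyond Gaussian entries.

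**Proposition 5 (the exponent is sharp).** For every $q\in[2,8/3)$ there is a fixed entry law satisfying (1) for which $\{\sqrt N(\lambda_k(X)-1)\}$ does not converge in law to the Ginibre edge process.

To our knowledge, the threshold $8/3$ is new even without a deformation. For non-Gaussian entries we prove convergence in law, whereas [CCEJ] proves convergence of integrated correlation functions. We do not treat real entries, the endpoint $q=8/3$, or the quadratic edges of [LZ23, CEJ].

**Methods and credit.** Theorem 1 uses the partial Schur decomposition [EKS], iterated as by Maltsev and Osman [MO], and the duality formula of [Gr, LZ22]. The new point is that $(\Phi_A,p_A)$ is stable under each Schur step.

Theorem 3 follows Tao and Vu [TV] in sampling log-determinants and replacing entries one at a time. That two matching moments suffice at the edge was discovered in [CES]. We replace the entries in random order, under a cutoff on the entrywise $\ell^4$ norm of the inverse. This removes the need for a local law or a least singular value bound for $X$. The Gaussian inputs use random characteristics, as in [SW], and a Gaussian test vector, as in [SST].

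**Conventions.** $N$ is large. Constants in $\lesssim$ and $O(\cdot)$ may depend on fixed parameters such as $n,K,L$. "Admissible" means $K'$-admissible for such a constant $K'$. Spectral parameters $z,z_i$ are always $O(N^{-1/2})$. We write $\|\cdot\|_k$ for Schatten norms and $\|\cdot\|_{\ell^4}$ for the entrywise norm, and drop the subscript $A$ when it is clear.

## 2. Deterministic estimates

Let $s_j$ be the singular values of $A$, and put $h_j=\eta^2/(s_j^2+\eta^2)\in(0,1]$. For $K$-admissible $A$,
$$\Big|\sum_j h_j-\sqrt N\Big|\le K,\qquad\sum_j h_j^2\le K,\qquad \Phi(x)=e^{-\sqrt N(x-1)}\prod_j\big(1+(x-1)h_j\big). \tag{2}$$
By Fourier inversion, $e^{-t}W_\Phi(t)$ is the density of $\sum h_jE_j-\sqrt N$, where the $E_j$ are independent standard exponentials. So $W_\Phi\ge0$.

Put
$$\mathcal K_A=\begin{pmatrix}0&A\\-A^*&0\end{pmatrix},\qquad\mathcal M=(\eta+\mathcal K_A)^{-1}=\begin{pmatrix}\eta\tilde H&-B^*\\B&\eta H\end{pmatrix}.$$
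Then $\mathcal M^*\mathcal M=\mathcal M\mathcal M^*=\operatorname{diag}(\tilde H,H)$. For admissible $A$ this gives $\|\mathcal M\|\le\eta^{-1}$, $\|\mathcal M\|_k^k\lesssim N$ for $1\le k\le4$, and $|p|\lesssim1$.

For a unit vector $v$, let $A_v$ be the compression of $A$ to $v^\perp$.

**Lemma 6.** Let $A$ be admissible.

(a) At least $cN$ of the $s_j$ are at most $2$.

(b) For every fixed $D$, we have $0\le\Phi(x)\lesssim e^{-Dx}$ for $x\ge0$, and $|\Phi(1+iy)|\gtrsim(1+|y|)^D$ for real $y$. Moreover:

* $|\Phi(1+iy)|\ge e^{cy^2}$ for $|y|\le\sqrt N$;
* $|\Phi(x)|\lesssim1$ for complex $|x|\le2$;
* $\log\Phi(x)\ge-Cx^2$ for $x\ge1$.

(c) $A-z$ is admissible, $H_{A-z}\le2H$, $\tilde H_{A-z}\le2\tilde H$, and $\langle H_{A-z}B\rangle=p+O(N^{-1/2})$.

(d) Every $A_v$ is admissible.

*Proof.* (a) The $s_j>2$ contribute at most $1/4$ to $\langle H\rangle$. Apply Cauchy–Schwarz to the others.

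(b) By (a), $h_j\ge\eta^2/5$ for $cN$ indices. Since $\log(1+u)-u\le-c\min(u^2,|u|)$, (2) gives, for $x\ge0$,
$$\log\Phi(x)\le C|x-1|-c\min\big((x-1)^2,\sqrt N|x-1|\big).$$
Also $|\Phi(1+iy)|^2\ge(1+y^2/(25N))^{cN}$. These imply the first three bounds. The last two follow from $|(1+u)e^{-u}|\le e^{|u|^2/2}$, and from $\log(1+u)\ge u-u^2/2$ for $u\ge0$.

(c) We have $\mathcal M_{A-z}=(1-\mathcal M\mathcal K_z)^{-1}\mathcal M$ and $\|\mathcal M\mathcal K_z\|\lesssim\eta$. This gives the two operator inequalities. Next, $\mathcal M_{A-z}-\mathcal M=\mathcal M\mathcal K_z\mathcal M_{A-z}$ has Hilbert–Schmidt norm $O(1)$. By Hölder's inequality, $\operatorname{Tr}(H_{A-z}-H)$ and $\operatorname{Tr}(H_{A-z}-H)B$ are both $O(\sqrt N)$.

(d) $A_v^*A_v\oplus0$ differs from $A^*A$ by rank at most $4$. By interlacing, $\operatorname{Tr}H$ changes by $O(\eta^{-2})$ and $\operatorname{Tr}H^2$ by $O(\eta^{-4})$. ∎

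Only $O(1)$ of the $h_j$ exceed $1/6$. So we can choose $r_0\in[1,2]$ at distance at least $c$ from all the numbers $1/h_j-1$. On the set
$$\mathcal D=\{\operatorname{Re}x\ge1\}\cup\{|x|=r_0\}$$
we then have
$$|s_j^2+x\eta^2|\gtrsim s_j^2+(1+|x|)\eta^2\quad\text{for all }j. \tag{3}$$
Put $H(x)=(A^*A+x\eta^2)^{-1}$, $\tilde H(x)=(AA^*+x\eta^2)^{-1}$ and $B(x)=H(x)A^*$. For $x=y^2$,
$$(\eta y+\mathcal K_A)^{-1}=\begin{pmatrix}\eta y\tilde H(x)&-AH(x)\\B(x)&\eta yH(x)\end{pmatrix}. \tag{4}$$
The resolvent identity gives
$$B(x)=B-(x-1)\eta^2H(x)B=B-(x-1)\eta^2HB+(x-1)^2\eta^4H(x)HB. \tag{5}$$
For a square matrix or scalar $Z$, let $\varphi(Z)=\operatorname{Tr}B\operatorname{Tr}Z+\frac12\operatorname{Tr}B^2\operatorname{Tr}Z^2$.

**Lemma 7.** Let $A$ be admissible. Let $y=\operatorname{diag}(y_1,\dots,y_n)$ and $x=y^2$, with all $x_i\in\mathcal D$, and put $\rho=1+\max|x_i|$. If $Z_1,Z_2$ are $n\times n$ matrices of norm $O(N^{-1/2})$, then
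$$\det\begin{pmatrix}\eta y\otimes1&1\otimes A-Z_1\otimes1\\-(1\otimes A-Z_2\otimes1)^*&\eta y\otimes1\end{pmatrix}$$
$$=\prod_i\det(A^*A+x_i\eta^2)\cdot\exp\Big(-\varphi(Z_1)-\overline{\varphi(Z_2)}+\sqrt N\operatorname{Tr}(x-1)(pZ_1+\bar pZ_2^*)+\mathcal E\Big),$$
where $|\mathcal E|\lesssim\min(\delta\rho^2,\rho)$. In particular $|e^{\pm\mathcal E}-1|\lesssim\delta e^{C\rho}$.

*Proof.* Write the matrix as $\mathbb M^{-1}-\mathbb Z$, where $\mathbb M$ is the direct sum of the matrices (4) and $\mathbb Z=\left(\begin{smallmatrix}0&Z_1\\-Z_2^*&0\end{smallmatrix}\right)\otimes1$. By (3), $\|\mathbb M\|\lesssim\eta^{-1}$ and $\|\mathbb M\|_3^3\lesssim N$. Hence
$$\log\det(1-\mathbb M\mathbb Z)=-\operatorname{Tr}\mathbb M\mathbb Z-\tfrac12\operatorname{Tr}(\mathbb M\mathbb Z)^2+O(N^{-1/2}).$$
The terms containing both $Z_1$ and $Z_2^*$ sum to
$$\eta^2\sum_{i,j}y_iy_j(Z_1)_{ij}(Z_2^*)_{ji}\operatorname{Tr}\tilde H(x_i)H(x_j)=O(\rho N^{-1/2}).$$
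The terms containing only $Z_1$ are
$$-\sum_i(Z_1)_{ii}\operatorname{Tr}B(x_i)-\frac12\sum_{i,j}(Z_1)_{ij}(Z_1)_{ji}\operatorname{Tr}B(x_i)B(x_j).$$
By (3) and (5),
$$\operatorname{Tr}B(x_i)B(x_j)-\operatorname{Tr}B^2=O(\rho\eta^2\|H\|_2\|B\|_4^2)=O(\rho\sqrt N),$$
$$\operatorname{Tr}B(x_i)=\operatorname{Tr}B-(x_i-1)\sqrt Np+O\big(\min(\rho^2\|B\|,\rho\sqrt N)\big).$$
The first bound in the minimum uses $\|H\|_2^2\lesssim N$. The second uses $|x_i-1|\eta^2\|H(x_i)\|\lesssim1$ and $\|HB\|_1\lesssim N$. The terms containing only $Z_2^*$ are treated in the same way, since $AH(x)=B(\bar x)^*$. ∎

Define
$$d_A(z)=e^{-\sqrt N}\det\big((A-z)^*(A-z)+\eta^2\big).$$
Note that $e^{-\sqrt Nx}\det(A^*A+x\eta^2)=d_A(0)\Phi(x)$. With $\zeta=-p\sqrt Nz$, the case $n=1$ of Lemma 7 gives, for $x\in\mathcal D$,
$$d_A(z)=d_A(0)e^{-2\operatorname{Re}\varphi(z)}(1+O(\delta)),\qquad\Phi_{A-z}(x)=\Phi_A(x)\,e^{-2(x-1)\operatorname{Re}\zeta+\mathcal E}, \tag{6}$$
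with the same bound on $\mathcal E$.

Finally, for a unit vector $v$, put
$$T(v)=1+v^*(H+\tilde H)v+\delta^{-1}|v^*Bv-p|.$$

**Lemma 8 (stability under compression).** We always have $d_{A_v}(z)/d_A(z)\le\sqrt N$. If $A$ is admissible, $|p|\gtrsim1$ and $T=T(v)\le N^{1/10}$, then
$$\frac{d_{A_v}(z)}{d_A(z)}=|p|^2+O(\delta T^2),\qquad p_{A_v}=p+O(\delta T),\qquad\delta_{A_v}\lesssim\delta T,$$
$$\Phi_{A_v}(x)=\Phi_A(x)\big(1+O(\delta T^2(1+|x|)^2)\big)\qquad(x\in\mathcal D).$$

*Proof.* Let $\mathcal V=\left(\begin{smallmatrix}v&0\\0&v\end{smallmatrix}\right)$. Jacobi's identity for complementary minors gives
$$d_{A_v}(z)/d_A(z)=\det(\mathcal V^*\mathcal M_{A-z}\mathcal V)\le\eta^{-2}.$$
The same identity and (4) give
$$\frac{\det(A_v^*A_v+x\eta^2)}{\det(A^*A+x\eta^2)}=x\eta^2(v^*\tilde H(x)v)(v^*H(x)v)+(v^*B(x)v)\,\overline{v^*B(\bar x)v}.$$
Since $H^{1/2}B=B\tilde H^{1/2}$, (3) implies $|v^*H(x)Bv|\lesssim\|B\|T$. By (5), $v^*B(x)v=p+O(\delta T(1+|x|))$. So the last display equals $|p|^2+O(\delta T^2(1+|x|)^2)$. As $\delta T^2=o(1)$, dividing by its value at $x=1$ proves the claim about $\Phi$.

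The $2\times2$ matrix $\mathcal V^*\mathcal M\mathcal V$ and its inverse are bounded. By Lemma 6(c),
$$\|\mathcal V^*(\mathcal M_{A-z}-\mathcal M)\mathcal V\|\le|z|\,\|\mathcal M^*\mathcal V\|\,\|\mathcal M_{A-z}\mathcal V\|\lesssim TN^{-1/2}.$$
This proves the claim about $d$.

By the Schur complement formula,
$$\mathcal M_{A_v}\oplus0-\mathcal M=-\mathcal M\mathcal V(\mathcal V^*\mathcal M\mathcal V)^{-1}\mathcal V^*\mathcal M.$$
The right side has Hilbert–Schmidt norm $O(T)$, which bounds $\delta_{A_v}$. Finally, $Np$ is the trace of the lower left block of $\mathcal M^*\mathcal M^2$. By Lemma 6(d) and Hölder's inequality with exponents $(2,4,4)$, it changes by $O(T\sqrt N)$. ∎

## 3. Proof of Theorem 1 and Corollary 2

Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb C^m$. Define the finite measure
$$\mu_A(dv)=\frac{N^m}{(m-1)!}\,\frac{d_A(0)}{\sqrt N}\,e^{-N\|Av\|^2}\sigma(dv).$$
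Put $w_A(z)=e^{-t}W_{\Phi_A}(t)$, where $t=-2\operatorname{Re}(p_A\sqrt Nz)$.

**Lemma 9.** If $A$ is admissible, the total mass of $\mu_{A-z}$ is $w_A(z)+O(\delta)$, and $\int e^{cT(v)}\mu_{A-z}(dv)\lesssim1$.

*Proof.* Let $S$ be Hermitian, put $\Sigma=N^{-1}H^{1/2}SH^{1/2}$, and suppose $\|\Sigma\|_2\le1/2$. Let $g$ be a centred complex Gaussian vector with covariance $H_S/N$, where
$$H_S=H^{1/2}(1-\Sigma)^{-1}H^{1/2}\ge\tfrac23H.$$
Compute the density of $\sqrt N(\|g\|^2-1)$ at $0$, first in polar coordinates and then by Fourier inversion. This gives
$$\det(1-\Sigma)\int e^{v^*Sv}\mu_A(dv)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\sqrt Ny}\,dy}{\det(1+iy\eta^2H_S)}. \tag{7}$$

Take $S=0$ and replace $A$ by $A-z$. The total mass is $\frac1{2\pi}\int dy/\Phi_{A-z}(1+iy)$. The first claim follows from (6) and the Gaussian bound of Lemma 6(b) on $|y|\le\sqrt N$. The remaining range is negligible for both $A$ and $A-z$, by the polynomial bound of Lemma 6(b).

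By Lemma 6(a), the right side of (7) is $O(1)$. Also $\det(1-\Sigma)^{-1}\lesssim e^{\operatorname{Tr}\Sigma}$. Now let $S$ be arbitrary and $b\ge\|\Sigma\|_2$, with $b>0$. Applying (7) to $\pm\operatorname{Re}S/(2b)$ and $\pm\operatorname{Im}S/(2b)$ gives
$$\int\exp\big(|v^*Sv-\operatorname{Tr}\Sigma|/(4b)\big)\,\mu_A(dv)\lesssim1.$$
Use this for the measure $\mu_{A-z}$, together with Lemma 6(c). For $S=H+\tilde H$ we have $\|\Sigma\|_2\le\operatorname{Tr}\Sigma\lesssim1$. For $S=B$ we have $\|\Sigma\|_2\lesssim\delta$ and $\operatorname{Tr}\Sigma=p+O(N^{-1/2})$. Cauchy–Schwarz gives the second claim. ∎

Fix $Z=\operatorname{diag}(z_1,\dots,z_n)$ and put $\zeta=-p_A\sqrt NZ$. With $G$ of the same size as $A$, define
$$D_A=\frac{\mathbb E\prod_i|\det(A+G-z_i)|^2}{N^{n^2/2}\prod_id_A(z_i)},$$
$$J_A=\pi^{-n^2}\int_{\mathbb C^{n\times n}}\det\Phi_A(YY^*)\,e^{-\operatorname{Tr}(YY^*-1)\zeta-\operatorname{Tr}(Y^*Y-1)\zeta^*}\,dY.$$

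**Lemma 10.** If $A$ is admissible, then $D_A=J_A+O(\delta)=O(1)$.

*Proof.* We use the duality formula of [Gr] and [LZ22, §2], which holds for every $A$. After a block column operation and a rescaling of $Y$, it reads
$$\mathbb E\prod_i|\det(A+G-z_i)|^2=\frac{N^{n^2/2}}{\pi^{n^2}}\int e^{-\sqrt N\operatorname{Tr}YY^*}\det\begin{pmatrix}\eta Y\otimes1&1\otimes A-Z\otimes1\\-(1\otimes A-Z\otimes1)^*&\eta Y^*\otimes1\end{pmatrix}dY. \tag{8}$$
Write $Y=UyV$, with $U,V$ unitary and $y\ge0$ diagonal. The determinant in (8) equals the one in Lemma 7, with $Z_1=U^*ZU$ and $Z_2=VZV^*$.

For fixed $U,V$, the difference of the integrands of $D_A$ and $J_A$ is entire in $y$. By Lemma 7 and (6), it is $O(\delta\prod_i|\Phi(x_i)|e^{C|x_i|})$ when all $x_i=y_i^2$ lie in $\mathcal D$. In each coordinate with $x_i<1$, apply the maximum principle on the disc $|y_i|^2\le r_0$. By Lemma 6(b), the difference is then $O(\delta e^{-\operatorname{Tr}YY^*})$ for all $Y$. Integrate. The bound $J_A=O(1)$ also follows from Lemma 6(b). ∎

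To evaluate $J_A$, let $\Delta$ be the Vandermonde determinant and $c_n=\prod_{i<n}i!$. For ordered $x_i=y_i^2$,
$$dY=\pi^{n^2}c_n^{-2}\Delta(x)^2\,dx\,dU\,dV.$$
The Harish-Chandra–Itzykson–Zuber formula is
$$\int e^{-\operatorname{Tr}UxU^*\zeta}\,dU=\frac{c_n\det[e^{-x_i\zeta_j}]}{\Delta(x)\Delta(-\zeta)}.$$
Using it twice and then Andréief's identity gives
$$|\Delta(\zeta)|^2J_A=e^{2\operatorname{Re}\operatorname{Tr}\zeta}\det\Big[\int_0^\infty\Phi_A(x)e^{-x(\zeta_i+\bar\zeta_j)}dx\Big]. \tag{9}$$

**Proof of Theorem 1.** An $m\times m$ matrix with eigenvalue $z$ and unit eigenvector $v$ has the form $\left(\begin{smallmatrix}z&*\\0&M'\end{smallmatrix}\right)$ on $\mathbb Cv\oplus v^\perp$. The Jacobian of this partial Schur decomposition is $|\det(M'-z)|^2$; see [MO]. The line $\mathbb Cv$ ranges over projective space, whose volume is $\pi^{m-1}/(m-1)!$.

Integrate out the entries $*$. For every $F\ge0$ we obtain
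$$\mathbb E\sum_kF\big(\lambda_k,\{\lambda_l\}_{l\ne k}\big)=\int d^2z\,\frac{\sqrt N}{\pi d_A(z)}\int\mu_{A-z}(dv)\,\mathbb E\big[|\det(A_v+G-z)|^2F(z,\operatorname{spec}(A_v+G))\big],$$
where the $\lambda_k$ are the eigenvalues of $A+G$. Iterating $n$ times gives
$$R_n(z_1,\dots,z_n)=\pi^{-n}N^{n(n+1)/2}|\Delta(z)|^2I_0(A), \tag{10}$$
where $I_n(A)=D_A$ and
$$I_{k-1}(A)=\int\prod_{i\le k}\frac{d_{A_v}(z_i)}{d_A(z_i)}\;I_k(A_v)\,\mu_{A-z_k}(dv).$$
Lemmas 6(d), 8, 9 and 10 give the crude bound $0\le I_k(A)\lesssim N^{n^2}$ for all admissible $A$.

We claim that for all admissible $A$ with $|p_A|\gtrsim1$,
$$I_k(A)=J_A\prod_{j>k}\big(|p_A|^{2j}w_A(z_j)\big)+O(\delta_A). \tag{11}$$
For $k=n$ this is Lemma 10. Assume it for $k$, and consider the integral defining $I_{k-1}(A)$.

By Lemma 9 and the crude bound, the region $T(v)>N^{1/10}$ contributes $O(N^{-1})$. Elsewhere Lemma 8 applies. Together with Lemma 6(b) it gives, for every fixed $D$,
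$$|\Phi_{A_v}(x)-\Phi_A(x)|\lesssim\delta T^2e^{-Dx}\qquad(x\ge0),$$
$$|\Phi_{A_v}(1+iy)^{-1}-\Phi_A(1+iy)^{-1}|\lesssim\delta T^2(1+|y|)^{-D}\qquad(y\in\mathbb R).$$
For $x<1$ we used the maximum principle on $|x|\le r_0$.

Since also $p_{A_v}=p_A+O(\delta T)$, both $J$ and $w$ change by $O(\delta T^2)$ in passing from $A$ to $A_v$. The induction hypothesis applies to $A_v$, with error $O(\delta T)$. So the integrand equals
$$|p_A|^{2k}J_A\prod_{j>k}\big(|p_A|^{2j}w_A(z_j)\big)+O(\delta T^2).$$
Integrating with Lemma 9 proves (11) for $k-1$.

Finally, $|\Delta(z)|^2=(N|p|^2)^{-n(n-1)/2}|\Delta(\zeta)|^2$. The theorem follows from (9), (10) and (11) with $k=0$. ∎

**Proof of Corollary 2.** The matrix $A-z_0$ is admissible, with $\|B\|\le K$, $p=\bar P_0+O(N^{-1/2})$ and $P_1\asymp1$. Hence $\delta\lesssim N^{-1/2}$. For $|x|\le N^{1/10}$, Taylor expansion gives
$$\Phi(x)=x^r\exp\big(-P_1(x^2-1)/2+O(N^{-1/2}(1+|x|)^3)\big).$$
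Larger $|x|$ contribute negligibly to both integrals in $\mathsf K_\Phi$, by Lemma 6(b).

Constant factors in $\Phi$ cancel in $\mathsf K_\Phi$, and rescaling $x$ reduces to $P_1=1$. For $\Phi=x^re^{-x^2/2}$, the function $W_\Phi$ is the $r$-fold integral from $-\infty$ of the standard normal density. That is, $W_\Phi(t)=\mathrm{IE}_{r-1}(-t)$. Thus $\mathsf K_\Phi=\mathsf K_r$. ∎

## 4. Two estimates for Gaussian matrices

In this section $A$ is $N\times N$ and admissible, and $Y=A+G$.

**Lemma 11.** For $0<\lambda\le1$, we have $\mathbb P(s_{\min}(Y)\le\lambda N^{-3/4})\lesssim\lambda^2$.

*Proof.* Let $g$ be an independent copy of a column of $G$. Write $Y^{-1}g=\sqrt r\,v$ with $\|v\|=1$, and put $\theta=1/(1+r)$. Given $Y$, the vector $Y^{-1}g$ has density $(N/\pi)^N|\det Y|^2e^{-Nr\|Yv\|^2}$.

For fixed $r$ and $v$, the weight $e^{-Nr\|Yv\|^2}$ has mean $\theta^Ne^{-N(1-\theta)\|Av\|^2}$. It tilts $Yv$ to a Gaussian vector with mean $\theta Av$ and covariance $\theta/N$, and does not affect $Y$ on $v^\perp$. Passing to polar coordinates, we find that $\theta$ has density
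$$\frac{N^N(1-\theta)^{N-1}}{(N-1)!}\int e^{-N(1-\theta)\|Av\|^2}\,\mathbb E|\det(A'+G)|^2\,\sigma(dv),\qquad A'=A\big(1-(1-\sqrt\theta)vv^*\big).$$
Now $A'A'^*=AA^*-(1-\theta)Avv^*A^*$. By (8) with $n=1$,
$$\mathbb E|\det(A'+G)|^2=\sqrt N\,d_A(0)\int_0^\infty\Phi(x)\big[\theta+(1-\theta)x\eta^2v^*H(x)v\big]dx .$$
Since $xH(x)\le(1+x)H$, this is $O(d_A(0)(1+v^*Hv))$ for $\theta\le\eta^2$.

For such $\theta$, the matrix $\hat A=\sqrt{1-\theta}\,A$ is admissible, because $H\le H_{\hat A}\le H/(1-\theta)$. Also $d_{\hat A}(0)\ge(1-\theta)^Nd_A(0)$. By Lemma 9, the density of $\theta$ on $[0,\eta^2]$ is therefore
$$\lesssim\sqrt N\int(1+v^*Hv)\,\mu_{\hat A}(dv)\lesssim\sqrt N .$$
Hence $\mathbb P(\theta\le\lambda^2N^{-1/2})\lesssim\lambda^2$.

Let $u$ be a unit left singular vector of $Y$ for $s_{\min}$, so that $r\ge|u^*g|^2/s_{\min}^2$. If $s_{\min}\le\lambda N^{-3/4}$, then $\theta\le\lambda^2N^{-1/2}$ with conditional probability at least $e^{-1}$. ∎

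**Lemma 12.** Fix $0<\varepsilon<1/100$. With probability $1-O(N^{-\varepsilon})$,
$$\|Y^{-1}\|_{\ell^4}\le N^{1/4+6\varepsilon},\qquad\log|\det Y|^2\ge\log d_A(0)-N^{5\varepsilon}.$$

*Proof.* Let $Y_t$ be a complex matrix Brownian motion started at $A$, with entry variance $t/N$, so that we may take $Y=Y_1$. Put $\omega=N^{-1/4+\varepsilon}$. Define $a_t$ by the random differential equation
$$\dot a_t=-g_t,\quad a_0=\omega,\qquad\text{where}\quad\mathcal G_t=(a_t+\mathcal K_{Y_t})^{-1},\quad g_t=\frac1{2N}\operatorname{Tr}\mathcal G_t>0.$$
Both diagonal blocks of $\mathcal G$ have trace $Ng$. Therefore $d\mathcal K\,\mathcal G\,d\mathcal K=-g\,dt$, and Itô's formula gives
$$d\mathcal G=-\mathcal G\,d\mathcal K\,\mathcal G,\qquad d\log\det(Y_t^*Y_t+a_t^2)=\operatorname{Tr}(\mathcal G\,d\mathcal K)-Ng^2dt. \tag{12}$$
We use two facts. The quadratic variation of $\operatorname{Tr}(S\,d\mathcal K)$ is at most $N^{-1}\|S\|_2^2\,dt$. Also $(\mathcal G^*\mathcal G)_{\alpha\alpha}=(\mathcal G\mathcal G^*)_{\alpha\alpha}=\mathcal G_{\alpha\alpha}/a$.

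*Step 1: the trace.* We have
$$g_0/\omega=\langle H\rangle-(\omega^2-\eta^2)\langle H(A^*A+\omega^2)^{-1}\rangle.$$
By admissibility and Lemma 6(a), $\omega-g_0\asymp\omega^3$. Put $b_t=\omega-tg_0$, so that $b_1\asymp\omega^3$. Let
$$\tau=1\wedge\inf\{t:|g_t-g_0|\ge N^\varepsilon/(Nb_t)\}.$$
Note that $N\omega^4=N^{4\varepsilon}$. For $t\le\tau$ we thus have $g_t\asymp\omega$ and
$$|a_t-b_t|\le\int_0^t|g_s-g_0|\,ds\lesssim\frac{N^\varepsilon\log N}{N\omega}=o(\omega^3). \tag{13}$$
In particular, the solution exists up to time $\tau$, and $a_t\asymp b_t$.

The quadratic variation of the martingale $g_{t\wedge\tau}$ is
$$\lesssim N^{-2}\int_0^t\omega b_s^{-3}\,ds\lesssim(Nb_t)^{-2}.$$
Split $[0,1]$ into $O(\log N)$ intervals on which $b_t$ varies by at most a factor of $2$. Doob's inequality gives $\mathbb P(\tau<1)\lesssim N^{-2\varepsilon}\log N$.

*Step 2: the entries.* The quadratic variation of $d\mathcal G_{\alpha\beta}$ is at most $\mathcal G_{\alpha\alpha}\mathcal G_{\beta\beta}\,dt/(Na_t^2)$, and $\int_0^1dt/(Nb_t^2)\lesssim1$. Itô's formula and Gronwall's inequality give
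$$\mathbb E\,\mathcal G_{\alpha\alpha}(t\wedge\tau)^4\lesssim\mathcal G_{\alpha\alpha}(0)^4.$$
The Burkholder–Davis–Gundy inequality then gives
$$\mathbb E|\mathcal G_{\alpha\beta}(\tau)|^4\lesssim|\mathcal G_{\alpha\beta}(0)|^4+\mathcal G_{\alpha\alpha}(0)^2\mathcal G_{\beta\beta}(0)^2.$$
By admissibility, $\|\mathcal G_0\|_{\ell^4}^4\le\|\mathcal G_0\|_4^4\lesssim N$ and $\sum_\alpha\mathcal G_{\alpha\alpha}(0)^2\lesssim N\omega^2$. By Markov's inequality and Lemma 11, with probability $1-O(N^{-\varepsilon})$,
$$\tau=1,\qquad\|\mathcal G_1\|_{\ell^4}^4+\Big(\sum_\alpha\mathcal G_{\alpha\alpha}(1)^2\Big)^2\le N^{1+5\varepsilon},\qquad s_{\min}(Y)\ge N^{-3/4-\varepsilon}. \tag{14}$$

Write $a=a_1$, and let $s_k$ now denote the singular values of $Y$. On the event (14), $a/s_{\min}\lesssim N^{4\varepsilon}$. We have
$$\frac1s-\frac s{s^2+a^2}=\frac as\cdot\frac a{s^2+a^2}.$$
So the singular value decomposition and Cauchy–Schwarz give
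$$|(Y^{-1})_{ij}-\mathcal G_{N+i,j}(1)|\le\frac a{s_{\min}}\sqrt{\mathcal G_{N+i,N+i}(1)\,\mathcal G_{jj}(1)}.$$
With (14), this proves the first bound.

*Step 3: the determinant.* The martingale in the second equation of (12), stopped at $\tau$, has variance $O(\log N)$. By (13), $N\int_0^\tau|g_t^2-g_0^2|\,dt\lesssim N^\varepsilon\log N$. By Lemma 6(b),
$$\log\det(A^*A+\omega^2)-Ng_0^2\ge\log d_A(0)+\log\Phi(N^{2\varepsilon})\ge\log d_A(0)-CN^{4\varepsilon}.$$
Hence $\log\det(Y^*Y+a^2)\ge\log d_A(0)-CN^{4\varepsilon}$ with probability $1-O(N^{-\varepsilon})$.

Finally, $\log(1+u)\le(1+\log(1+u))\frac u{1+u}$ for $u\ge0$. On the event (14) this gives
$$\sum_k\log(1+a^2/s_k^2)\lesssim(\log N)\,Nag_1\lesssim N^{4\varepsilon}\log N.$$
The second bound follows. ∎

## 5. Proof of Theorem 3

Let $A_1,\dots,A_M$ be arbitrary deterministic $N\times N$ matrices. Let $c_0,\dots,c_M$ be real, with $\sum_{l\ge1}|c_l|\lesssim1$, and let $1\le\Lambda\le N^{1/3}$. For an $N\times N$ matrix $V$, put
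$$S(V)=c_0+\sum_lc_l\log|\det(A_l+V)|^2,\qquad Q(V)=\Lambda^{-4}\sum_l\|(A_l+V)^{-1}\|_{\ell^4}^4.$$
If some $A_l+V$ is singular, set $Q(V)=\infty$ and $\psi(S(V))=0$.

**Lemma 13.** Let $2\le q\le3$, let $X$ satisfy (1), and let $\psi$ be as in Theorem 3. Then
$$\mathbb E\psi(S(X))\ge\mathbb E\psi(S(G))-\mathbb P(Q(G)>1)-Cm_qN^{2-q}\Lambda^q\log^4N,$$
where $C$ does not depend on $M$, $\Lambda$, $c_0$ or the $A_l$.

*Proof.* Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Put $\Psi=\chi(Q)\psi(S)$, a $C^3$ function of $V$. It suffices to bound $\mathbb E\Psi(X)-\mathbb E\Psi(G)$ from below.

*Step 1: derivatives.* If $Q(V)\le3$, put $F_l=(A_l+V)^{-1}$ and define $\Gamma_{ij}=\Gamma_{ij}(V)\ge0$ by
$$\Gamma_{ij}^4=\sum_l\Big(|(F_l)_{ji}|^4+\Lambda^{-4}\|F_le_i\|_{\ell^4}^4\|e_j^*F_l\|_{\ell^4}^4\Big).$$
If $Q(V)>3$, put $\Gamma_{ij}=0$. In both cases $\sum_{i,j}\Gamma_{ij}^4\le12\Lambda^4$. Hence, by Hölder's inequality,
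$$\Gamma_{ij}\le2\Lambda,\qquad\sum_{i,j}\Gamma_{ij}^q\lesssim N^{2-q/2}\Lambda^q. \tag{15}$$

Suppose $Q(V)\le3$, and let $V_\theta=V+\theta e_ie_j^*$ with $|\theta|\Gamma_{ij}\le1/2$. The $l$-th determinant is multiplied by $1+\theta(F_l)_{ji}$, and the $l$-th inverse becomes
$$F_l(\theta)=F_l-\frac{\theta}{1+\theta(F_l)_{ji}}\,F_le_ie_j^*F_l .$$
For $0\le k\le3$, the $k$-th derivative of the array $(F_l(\theta)/\Lambda)_l$ therefore has $\ell^4$ norm $O(\Gamma_{ij}^k)$, the norm being taken over all three indices. By Hölder's inequality, the $k$-th derivatives of $Q(V_\theta)$ in $(\theta,\bar\theta)$ are $O(\Gamma_{ij}^k)$ for $1\le k\le3$. The same holds for $S(V_\theta)$, and hence for $\Psi(V_\theta)$.

*Step 2: Taylor bounds.* Let $P_{ij}(\theta)$ be the second-order Taylor polynomial of $\Psi(V_\theta)$ at $0$. We claim that for all $V$ and all $\theta\in\mathbb C$,
$$-C(\Gamma_{ij}|\theta|)^q\le\Psi(V_\theta)-P_{ij}(\theta)\le C(\Gamma_{ij}|\theta|)^q+\mathbf 1_{\{|\theta|>c/\Lambda\}}. \tag{16}$$

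Suppose first that $Q(V)\le3$. For $|\theta|\Gamma_{ij}\le1/2$, use Taylor's theorem. Otherwise, use $|\Psi|+|P_{ij}|\lesssim1+(\Gamma_{ij}|\theta|)^2$.

Suppose next that $Q(V)>3$. Then $P_{ij}=0$, and the lower bound says $\Psi\ge0$. If $|\theta|\le c/\Lambda$ with $c$ small, then $Q(V_\theta)>2$, since otherwise Step 1 applied at $V_\theta$ would give $Q(V)\le2+O(c)\le3$. So $\Psi(V_\theta)=0$ for such $\theta$, which proves the upper bound.

*Step 3: replacement in random order.* Take $X$, $G$, a copy $G'$ of $G$, and a uniformly random ordering $\pi$ of the $N^2$ positions, all independent. Let $V^k$ agree with $X$ at $\pi(1),\dots,\pi(k)$ and with $G$ elsewhere.

Let $(i,j)=\pi(k+1)$, $\theta=X_{ij}-G_{ij}$ and $\theta'=G'_{ij}-G_{ij}$. Then $V^k_\theta=V^{k+1}$, while $V^k_{\theta'}$ has the law of $V^k$. Given $\pi$ and $V^k$, the variables $P_{ij}(\theta)$ and $P_{ij}(\theta')$ have equal means, by (1).

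Gaussian entries exceed $N^{-1/2}\log N$ with superpolynomially small probability. So (15) and (16) give
$$\mathbb E\Psi(V^{k+1})-\mathbb E\Psi(V^k)\ge-Cm_q\Big(\frac{\log N}{\sqrt N}\Big)^q\,\mathbb E\,\Gamma_{\pi(k+1)}(V^k)^q-N^{-10}.$$
Given $V^k$ and $\pi(1),\dots,\pi(k)$, the position $\pi(k+1)$ is uniform among the $N^2-k$ remaining positions. By (15), the last expectation is $O(N^{2-q/2}\Lambda^q/(N^2-k))$. Sum over $0\le k<N^2$. ∎

**Proof of Theorem 3.** Let $f$ be supported in the disc $\mathbb D_L=\{|w|\le L\}$. Put
$$\varepsilon=\frac{3q/4-2}{1000},\qquad\Lambda=N^{1/4+82\varepsilon}.$$
The last error term in Lemma 13 is then $O(m_qN^{-\varepsilon})$. For $V\in\{X,G\}$ and $z=w/\sqrt N$, define
$$u_V(w)=\log|\det(A+V-z)|^2+2\operatorname{Re}\varphi(z)-\log d_A(0).$$
This is the logarithm of the squared modulus of an entire function with zeros $\sqrt N\lambda_k(A+V)$. Hence, with $\nabla^2$ the Laplacian,
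$$\mathcal N_f(A+V)=\frac1{4\pi}\int\nabla^2f(w)\,u_V(w)\,d^2w. \tag{17}$$

*Upper bound.* The determinant is a linear combination of squarefree monomials in the entries of $V$, and distinct monomials are orthogonal. So its second moment is the same for $X$ and $G$. By Lemma 10 and (6), $\mathbb Ee^{u_V(w)}\lesssim\sqrt N$ on $\mathbb D_{5L}$. The sub-mean value inequality and Markov's inequality give $\sup_{\mathbb D_{4L}}u_V\le\log N$ with probability $1-O(N^{-1/2})$.

*Lower bound at one point.* Apply Lemma 13 with $M=1$, $S(V)=u_V(0)+N^{5\varepsilon}$, and a test function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Together with Lemma 12, it gives $u_V(0)\ge-N^{5\varepsilon}-1$ with probability $1-O(m_qN^{-\varepsilon})$.

*An $L^2$ bound.* Suppose both events hold. By the Poisson–Jensen formula, $\log N-u_V$ is the sum of a nonnegative harmonic function on $\mathbb D_{4L}$ and terms $2\mathsf g(\cdot,a)$, one for each zero $a$. Here $\mathsf g$ is the Green function of $\mathbb D_{4L}$.

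The $L^2(\mathbb D_L)$ norm of each summand is at most a constant times its value at $0$. For the harmonic part and for $|a|\ge2L$, this is Harnack's inequality. For $|a|<2L$, the norm is bounded and $\mathsf g(0,a)\ge\log2$. Therefore
$$\|u_V\|_{L^2(\mathbb D_L)}\lesssim N^{5\varepsilon}\quad\text{with probability }1-O(m_qN^{-\varepsilon}). \tag{18}$$

*Sampling.* Let $M=\lceil N^{12\varepsilon}\rceil$. Let $w_1,\dots,w_M$ be independent uniform points in $\mathbb D_L$, independent of the matrices, and put
$$S(V)=\frac{L^2}{4M}\sum_l\nabla^2f(w_l)\,u_V(w_l).$$
Given $V$, its mean is (17). On the event (18), its conditional standard deviation is $O(N^{-\varepsilon})$. Thus
$$|\mathbb E\psi(S(V))-\mathbb E\psi(\mathcal N_f(A+V))|\lesssim m_qN^{-\varepsilon}. \tag{19}$$

Now fix the $w_l$. The matrices $A_l=A-w_l/\sqrt N$ are admissible by Lemma 6(c). Apply Lemma 12 to each of them, with parameter $13\varepsilon$. Since $MN^{1+312\varepsilon}\le\Lambda^4$, a union bound gives
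$$\mathbb P(Q(G)>1)\lesssim MN^{-13\varepsilon}\lesssim N^{-\varepsilon}.$$
Apply Lemma 13 to $\psi$ and to $1-\psi$, and average over the $w_l$. Under the joint law, all $A_l+V$ are almost surely invertible. We obtain $|\mathbb E\psi(S(X))-\mathbb E\psi(S(G))|\lesssim m_qN^{-\varepsilon}$. With (19), this proves the theorem. ∎

## 6. Classification and sharpness

**Proof of Theorem 4.** (1) Order the $h_j$ decreasingly. By (2), along a subsequence,
$$h_j\to\alpha_j\ \text{ for each }j,\qquad\sum_j h_j-\sqrt N\to\beta,\qquad\sum_j h_j^2\to\gamma+\sum_j\alpha_j^2.$$
For fixed $k$, Cauchy–Schwarz gives $\sum_{j>k}h_j^2\ge(\sqrt N-K-k)^2/N$. Hence $\gamma\ge1$. Also $\sum_{j>k}h_j^3\le K\sqrt{K/k}$. Expand the factors with $j>k$ in (2) to second order, and let $N\to\infty$ and then $k\to\infty$. This gives $\Phi_A\to\Phi\in\mathcal L$ locally uniformly.

(2) By Lemma 6(b) and dominated convergence, $\mathsf K_{\Phi_A}\to\mathsf K_\Phi$ locally uniformly. By Theorem 1, all correlation functions of the rescaled Gaussian process converge locally uniformly.

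The kernel $\mathsf K_\Phi$ is positive semidefinite. By Hadamard's inequality, the limiting $n$-point function is at most $C^n$ on any fixed compact set. The method of moments therefore gives convergence in law for $A+G$.

Apply Theorem 3, with $\min(q,3)$ in place of $q$, to the functions $w\mapsto f(-p_Aw)$. Every compactly supported $C^2$ linear statistic then has the same limit law for $A+X$ as for $A+G$. This implies convergence in law of the point processes.

(3) Take $A$ diagonal and nonnegative, so that it is determined by the $h_j$. For $j\le\log N$, set $h_j=\max(\alpha_j,1/N)$. For the other $j$, set $h_j=\kappa_Nb_j/\sqrt N$ with $b_j\in\{1/2,\,2\gamma-1\}$.

Choose the proportions so that the mean of the $b_j$ tends to $1$. Their second moment then tends to $\gamma$. Choose $\kappa_N\to1$ so that $\sum h_j=\sqrt N+\beta$. Then $A$ is admissible, $\Phi_A\to\Phi$, and $p_A=N^{-1}\sum_j s_j(s_j^2+\eta^2)^{-2}\gtrsim1$. ∎

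**Proof of Proposition 5.** Choose $a>3/4$ with $a(q-2)<1/2$. Choose integers $N_k$ with $N_1$ large and $\log N_k\ge N_{k-1}^a$. Let $\xi$ be rotation invariant, with
$$\mathbb P(|\xi|=N_k^a)=N_k^{-1/2-2a}\qquad(k\ge1).$$
Put the remaining mass on a single circle, chosen so that $\mathbb E|\xi|^2=1$. Then $\mathbb E|\xi|^q<\infty$, and (1) holds.

Take $N=N_k$. Since $1/2+2a>2$, with probability $1-o(1)$ no $|\xi_{ij}|$ is as large as $N_k^a$. Conditioned on this event, $X=\sigma_NX'$, where
$$\sigma_N^2=1-(1+o(1))N^{-1/2}$$
and $X'$ satisfies (1) with $m_3\lesssim\log N$.

By Theorem 3 with $A=-I$ and Corollary 2, the process $\{\sqrt N(\lambda_j(X')-1)\}$ converges to the Ginibre edge process. Along $N=N_k$, the process for $X$ therefore converges to its translate by $-1/2$. The two limits differ, because the Ginibre edge intensity $\frac1{2\pi}\operatorname{erfc}(\sqrt2\operatorname{Re}\zeta)$ is strictly decreasing in $\operatorname{Re}\zeta$. ∎
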